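\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\jp}[1]{\langle #1\rangle}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for quasi-periodic Benjamin--Ono]{A short proof of wellposedness for the Benjamin--Ono equation with quasi-periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Papenburg's wellposedness theorem for the Benjamin--Ono equation with quasi-periodic data. A variant of Tao's gauge transform turns the equation into a semilinear system in a Banach algebra, and an explicit formula inverts the transform. The only dispersive input is Zygmund's $L^4$ inequality on the circle. The argument also lowers the regularity threshold from $7/8$ to $3/4$, keeps the solution in the space of the data, and treats large data on short time intervals.
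\end{abstract}

\maketitle

\section{introduction}

We study real-valued solutions of the Benjamin--Ono equation
\begin{equation}\label{BO}
u_t+Hu_{xx}=\partial_x(u^2),\qquad u(0)=u_0,
\end{equation}
which describes long internal waves in a deep fluid \cite{Ben}. The data are quasi-periodic, that is, they are restrictions of functions on the torus $\T^2$ to a line $\{x\omega:x\in\R\}$. We work on the torus throughout. There $\partial_x=\omega\cdot\nabla$, and the Hilbert transform $H$ has symbol $-i\operatorname{sgn}(\omega\cdot n)$.

Papenburg \cite[Theorem 1.1]{Pap} solved \eqref{BO} on the time interval $[0,1]$ for small data in a space $Y^\sigma$ with $\sigma>7/8$. The purpose of this paper is to give a short proof of that theorem, in the following stronger form.

\begin{theorem}\label{main}
Fix $\omega\in\R^2\setminus\{0\}$. There are a constant $\rho_0>0$ and times $T=T(R)\in(0,1]$, with $T(R)=1$ for $0<R\le\rho_0$, such that the following holds for all $R>0$ and $\sigma>3/4$.
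\begin{enumerate}
\item For each $u_0\in B_{Y^\sigma}(0,R)$, equation \eqref{BO} has a solution
$u\in C([0,T],Y^\sigma)\cap L^4([0,T],V^{1,\infty})$. It is a limit of smooth solutions in this space.
\item Every limit of smooth solutions in $C([0,T],L^2)$ with initial value $u_0$ equals $u$.
\item On $B_{Y^\sigma}(0,R)$, the map $u_0\mapsto u$ is Lipschitz from the $L^2$-norm to $C([0,T],L^2)$, and it is continuous from the $Y^\sigma$-norm to $C([0,T],Y^\sigma)$.
\end{enumerate}
Neither $\rho_0$ nor $T(R)$ depends on $\sigma$, and they depend on $\omega$ only through a lower bound for $|\omega|$.
\end{theorem}

The spaces are those of \cite{Pap}.

\begin{definition}
The space $Y^\sigma$ consists of the real functions on $\T^2$ for which
\[
\|f\|_{Y^\sigma}:=\|\jp{\nabla}^\sigma\jp{\partial_x}f\|_{L^2}+\|\jp{\nabla}^\sigma\partial_x^{-1}f\|_{L^2}<\infty .
\]
Here $\partial_x^{-1}$ has symbol $(i\omega\cdot n)^{-1}1_{n\neq0}$. If the entries of $\omega$ are commensurable, finiteness of the norm includes the requirement that $\hat f(n)=0$ whenever $n\ne0$ and $\omega\cdot n=0$. With $\partial_y=\omega^\perp\cdot\nabla$, the spaces $V^{1,\infty}$ and $H^{s_1,s_2}$ are the closures of $C^\infty(\T^2)$ in the respective norms
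\[
\|\jp{\partial_x}f\|_{L^\infty}+\|f\|_{L^\infty}
\qquad\text{and}\qquad
\|\jp{\partial_x}^{s_1}f\|_{L^2}+\|\jp{\partial_y}^{s_2}f\|_{L^2}.
\]
\end{definition}

A smooth solution is a solution in $C^\infty([0,T]\times\T^2)$. In general, $u$ is a solution if $u(0)=u_0$ and the restrictions of $u$ and $Hu$ to the line satisfy
\begin{equation}\label{weak}
\iint \big(u\,\psi_t-Hu\,\psi_{xx}-u^2\psi_x\big)\,dx\,dt=0
\qquad\text{for all }\psi\in C_c^\infty((0,T)\times\R).
\end{equation}
Comparing Fourier weights shows that $Y^\sigma\hookrightarrow H^{1+\tilde\sigma,\tilde\sigma}$ for $\tilde\sigma\le\sigma$. Papenburg's theorem asserts existence and continuous dependence in $C([0,1],H^{1+\tilde\sigma,\tilde\sigma})$ for $\tilde\sigma<\sigma$, together with the $L^4([0,1],V^{1,\infty})$ regularity, the uniqueness and the $L^2$ Lipschitz bound above. It therefore follows from the case $R=\rho_0$, $\sigma>7/8$ of Theorem \ref{main}.

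On the line and on the circle, the sharp wellposedness results are in \cite{KLV} and \cite{GKT1}. For quasi-periodic data, Aitzhan and Ambrose \cite{AA} proved local wellposedness in $H^s(\T^2)$, $s>2$, by the energy method. Schippa \cite{Sch2} has since reached $s>3/2$ for small data, using short-time bilinear estimates. This does not contain Papenburg's theorem, because $Y^\sigma\not\subset H^s(\T^2)$ when $s>\sigma$. The long-time problem is the subject of the preprint \cite{Wang}, whose text I have not been able to consult.

The proof in \cite{Pap} combines Tao's gauge transform \cite{Tao} with a Strichartz estimate obtained by decoupling \cite{Sch1}. It also needs Coifman--Meyer theory, transference of commutator estimates, and a separate wellposedness theory in anisotropic spaces. None of these three tools is used here, nor is decoupling. Theorem \ref{main} follows quickly from the next estimate, whose case $\tilde u=0$ is an a-priori bound.

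\begin{theorem}[a-priori bound]\label{apriori}
There are $\rho_0$ and $T=T(R)$, with the dependencies stated in Theorem \ref{main} and with $T(R)=1$ for $R\le\rho_0$, such that the following holds for $\sigma>3/4$. If $u_0,\tilde u_0\in B_{Y^\sigma}(0,R)$ are trigonometric polynomials of mean zero, then they give rise to smooth solutions $u,\tilde u$ on $[0,T]$, and
\begin{equation}\label{lip}
\|u-\tilde u\|_{C([0,T],Y^\sigma)}+\|u-\tilde u\|_{L^4([0,T],V^{1,\infty})}+\|u_x-\tilde u_x\|_{L^4([0,T],L^\infty)}
\lesssim_{\sigma,R}\|u_0-\tilde u_0\|_{Y^\sigma}.
\end{equation}
\end{theorem}

We describe the idea. Let $P_+$ be the projection to the frequencies with $\omega\cdot n>0$, let $P_-=1-P_+$, and let $F$ be a suitable primitive of $u$. Tao's unknown is $w=P_+e^{-iF}$. We use instead
\[
z=P_+\big(e^{-iF}P_+u\big).
\]
The pair $(F,z)$ satisfies the exact equations
\begin{equation}\label{system}
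F_t+HF_{xx}=u^2,\qquad
z_t-iz_{xx}=-2P_+\big(e^{-iF}\,\partial_xP_-|P_+u|^2\big).
\end{equation}
The projections in the second equation allow the derivative to be moved onto $e^{-iF}$, where it merely produces a factor $u$. Moreover, $u$ can be recovered from $(F,z)$ by products, projections and exponentials. Thus \eqref{system} loses no derivatives. Gronwall's inequality then controls it in an algebra adapted to $Y^\sigma$, without any use of dispersion. A Strichartz estimate is needed only afterwards, to bound $u_x$ in $L^4_tL^\infty$.

The ingredients have precedents. The gauge factor, and the use of the projections to move a derivative, are due to Tao \cite{Tao}. Molinet \cite{Mol} worked with $P_+(e^{-iF}u)$. Burq and Planchon \cite{BP} and Ionescu and Kenig \cite{IK} multiplied the positive frequencies of $u$ by low-frequency gauge factors. Since $z=iw_x-P_+(wP_-u)$, our unknown is Tao's with one normal form correction. In this respect the closest earlier work is that of Ifrim and Tataru \cite{IT}, who removed the quadratic terms by a normal form and a paradifferential gauge. Normal forms were also applied to Tao's equation in \cite{Kis,MP}. The inversion formula is the classical Wiener--Hopf factorization of a Toeplitz operator. On the circle, G\'erard, Kappeler and Topalov have used the invertibility of this operator and of Tao's transform \cite{GKT2,GKT3}. The contribution here is the closed form \eqref{system}, which I have not seen elsewhere, and the observation that it makes the problem semilinear.

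\subsection{Organization of the paper}
Section \ref{notation} fixes notation. Section \ref{prelim} proves a product estimate and a Strichartz estimate, and Section \ref{smooth} recalls the classical theory of smooth solutions. Theorem \ref{apriori} is proved in Section \ref{bound}, and Theorem \ref{main} in Section \ref{finish}.

\section{notation and basic properties}\label{notation}

We take $\T=\R/2\pi\Z$ with normalized measure and write $f(\theta)=\sum_{n\in\Z^2}\hat f(n)e^{in\cdot\theta}$. A different choice of period only rescales $\omega$. Implicit constants may depend on $\omega$. After exchanging the coordinates if necessary, we assume $|\omega_1|\ge|\omega_2|$.

Put $\jp{a}=(1+|a|^2)^{1/2}$ and $\xi_n=\omega\cdot n$. For $s\ge3/4$, let $\A^s$ be the space of complex functions with finite norm
\[
\|f\|_s:=\|m_s\hat f\|_{\ell^2},\qquad m_s(n):=\jp{n}^s\jp{\xi_n}.
\]
The norm of a pair is the sum of the two norms. Since $\jp{\xi}\le1+|\xi|$, we have
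\begin{equation}\label{Ycompare}
\|f\|_{Y^s}\le\|f\|_s+\|\partial_x^{-1}f\|_s\le2\|f\|_{Y^s}.
\end{equation}

The projections $P_+$ and $P_-$ have symbols $1_{\xi_n>0}$ and $1_{\xi_n\le0}$. The range of each is closed under multiplication, and the range of $P_-$ contains the constants. The group $e^{-tH\partial_x^2}$ has symbol $e^{-it\xi_n|\xi_n|}$. It preserves real functions and acts isometrically on $\A^s$. On the range of $P_+$ we have $H=-i$, so there it agrees with $e^{it\partial_x^2}$.

\section{preliminaries}\label{prelim}

\subsection{Products and tame maps}

\begin{lemma}\label{product}
We have $\|f\|_{L^\infty}\le\|\hat f\|_{\ell^1}\lesssim\|f\|_{3/4}$. If $s\ge3/4$ and $|\hat h|\le|\hat f|*|\hat g|$, then
\begin{equation}\label{prod}
\|h\|_s\lesssim_s\|f\|_s\|g\|_{3/4}+\|f\|_{3/4}\|g\|_s .
\end{equation}
The constants depend on $\omega$ only through a lower bound for $|\omega|$.
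\end{lemma}

\begin{proof}
Uniformly in $c\in\R$,
\begin{equation}\label{sum}
\sum_{k\in\Z^2}\jp{k}^{-3/2}\jp{c-\xi_k}^{-2}
\le\sum_{k_2\in\Z}\jp{k_2}^{-3/2}\sum_{k_1\in\Z}\jp{c-\omega_2k_2-\omega_1k_1}^{-2}
\le C(1+|\omega|^{-1}).
\end{equation}
The first claim follows from the case $c=0$ and Cauchy--Schwarz.

For the second, it suffices by symmetry to treat the terms $n=j+k$ of the convolution with $|k|\le|j|$. For these, $\jp{n}\le2\jp{j}$ and $\jp{\xi_n}\le\jp{\xi_j}+\jp{\xi_k}$, so
\[
\frac{m_s(n)}{m_s(j)\,m_{3/4}(k)}\le2^s\jp{k}^{-3/4}\big(\jp{\xi_k}^{-1}+\jp{\xi_n-\xi_k}^{-1}\big).
\]
By \eqref{sum}, the right side is bounded in $\ell^2_k$, uniformly in $n$. Applying Cauchy--Schwarz in $k$, then squaring and summing in $n$, bounds the contribution of these terms by $C_s\|f\|_s\|g\|_{3/4}$.
\end{proof}

In particular, $\A^s$ is a Banach algebra, up to a constant factor in the norm.

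\begin{definition}
A map $\Phi$ between finite products of copies of $\A^{3/4}$ is \emph{tame} if, for every $s\ge3/4$, it preserves $\A^s$, is Lipschitz in the $\A^s$-norm on bounded subsets of $\A^s$, and satisfies
\begin{equation}\label{tame}
\|\Phi(U)\|_s\le C(s,r)\,(1+\|U\|_s)\qquad\text{whenever }\|U\|_{3/4}\le r .
\end{equation}
\end{definition}

Sums, pairs and compositions of tame maps are tame. Complex conjugation and Fourier multipliers with bounded symbol are tame as well.

\begin{lemma}\label{tamelemma}
The maps $(f,g)\mapsto fg$ and $f\mapsto e^f$ are tame. There are also tame bilinear maps $B_1,B_2$ such that, for smooth $f$ and $g$,
\begin{equation}\label{move}
P_+(f\,\partial_xP_-g)=B_1(f_x,g),\qquad \partial_xP_-(f\,P_+g)=B_2(f_x,g).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prod}, every bilinear map with $|\widehat{B(f,g)}|\le|\hat f|*|\hat g|$ is tame. This covers the product. Define
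\[
\widehat{B_1(f,g)}(n)=1_{\xi_n>0}\sum_{\substack{j+k=n\\ \xi_k\le0}}\frac{\xi_k}{\xi_j}\hat f(j)\hat g(k),\qquad
\widehat{B_2(f,g)}(n)=1_{\xi_n\le0}\sum_{\substack{j+k=n\\ \xi_k>0}}\frac{\xi_n}{\xi_j}\hat f(j)\hat g(k).
\]
In the first sum $\xi_j=\xi_n+|\xi_k|>|\xi_k|$, and in the second $|\xi_j|=|\xi_n|+\xi_k>|\xi_n|$. Both quotients are therefore well defined and have modulus less than one. So $B_1$ and $B_2$ are tame, and \eqref{move} holds by construction.

Finally, \eqref{prod} and induction give $\|f^k\|_s\le(C_s\|f\|_{3/4})^{k-1}\|f\|_s$ for $k\ge1$. Summing the exponential series yields \eqref{tame} for $e^f$. In any Banach algebra, the exponential is Lipschitz on bounded sets.
\end{proof}

\subsection{A Strichartz estimate}

\begin{lemma}\label{strichartz}
Let $\sigma>3/4$ and $T\le1$. For smooth $h$ on $[0,T]\times\T^2$,
\[
\|h\|_{L^4([0,T],L^\infty)}\lesssim_\sigma\|h(0)\|_{H^\sigma}+\|h_t-ih_{xx}\|_{L^1([0,T],H^\sigma)} .
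\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat $h=e^{it\partial_x^2}f$ on $[0,1]$. We use Zygmund's inequality \cite{Zyg},
\[
\Big\|\sum_{l\in\Z}c_l\,e^{i(l\alpha-l^2\tau)}\Big\|_{L^4_{\tau,\alpha}(\T^2)}\le2^{1/4}\|c\|_{\ell^2}.
\]
To verify it, square the sum and apply Plancherel, noting that $l+l'$ and $l^2+l'^2$ determine the unordered pair $\{l,l'\}$.

Set $g_m(\tau,\alpha)=\sum_l\hat f(l,m)e^{i(l\alpha-l^2\tau)}$. Expanding $(\omega_1l+\omega_2m)^2$ gives
\[
h(t,\theta)=\sum_{m\in\Z}e^{i(m\theta_2-\omega_2^2m^2t)}\,g_m\big(\omega_1^2t,\ \theta_1-2\omega_1\omega_2mt\big).
\]
Hence $\|h(t)\|_{L^\infty}\le\sum_m\|g_m(\omega_1^2t)\|_{L^\infty(\T)}$. Write $\sigma=a+b$ with $a>1/4$ and $b>1/2$. We apply in turn the periodicity in $\tau$, the Sobolev embedding $H^{a,4}(\T)\hookrightarrow L^\infty(\T)$, Zygmund's inequality and Cauchy--Schwarz:
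\[
\|h\|_{L^4([0,1],L^\infty)}\lesssim\sum_m\|\jp{\partial_\alpha}^ag_m\|_{L^4(\T^2)}
\lesssim\sum_m\|\jp{l}^a\hat f(l,m)\|_{\ell^2_l}
\lesssim\|\jp{l}^a\jp{m}^b\hat f\|_{\ell^2}\le\|f\|_{H^\sigma}.\qedhere
\]
\end{proof}

\section{smooth solutions}\label{smooth}

The two lemmas in this section are standard consequences of the energy method; compare \cite{AA}.

\begin{lemma}\label{L2}
If $u$ and $v$ are smooth solutions on $[0,T]$, then
\[
\|u-v\|_{C([0,T],L^2)}\le\exp\big(\|u_x\|_{L^1([0,T],L^\infty)}\big)\,\|u(0)-v(0)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The difference $\phi=u-v$ solves $\phi_t+H\phi_{xx}=\partial_x(2u\phi-\phi^2)$. The operator $H\partial_x^2$ is skew-adjoint and $\int\phi\,\partial_x(\phi^2)=0$. Integration by parts therefore gives $\frac{d}{dt}\|\phi\|_{L^2}^2=2\int u_x\phi^2$, and Gronwall's inequality applies.
\end{proof}

\begin{lemma}\label{classical}
Every real $u_0\in C^\infty(\T^2)$ gives rise to a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{H^3}$ is unbounded on $[0,T^*)$.
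\end{lemma}

\begin{proof}
Let $\Pi_\lambda$ be the projection to $|n|\le\lambda$. Consider the ordinary differential equation $u_t+Hu_{xx}=\Pi_\lambda\partial_x(u^2)$ on the range of $\Pi_\lambda$, with datum $\Pi_\lambda u_0$. For integers $k\ge1$ and $|\beta|\le k$, Moser's inequality \cite[Chapter 13, \S3]{Tay} states that
\[
\|\partial^\beta(fg)-f\partial^\beta g\|_{L^2}\lesssim_k\|\nabla f\|_{L^\infty}\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_{L^\infty}.
\]
We apply it with $f=u$ and $g=u_x$, and use $2\int u\,\partial^\beta u_x\,\partial^\beta u=-\int u_x(\partial^\beta u)^2$. Uniformly in $\lambda$, this gives
\[
\frac{d}{dt}\sum_{|\beta|\le k}\|\partial^\beta u\|_{L^2}^2\lesssim_k\|\nabla u\|_{L^\infty}\|u\|_{H^k}^2\lesssim\|u\|_{H^3}\|u\|_{H^k}^2 .
\]
The case $k=3$ bounds $u$ in $H^3$ on a time interval that depends only on an upper bound for $\|u_0\|_{H^3}$. On that interval, Gronwall's inequality bounds every $H^k$-norm, and the equation then bounds all time derivatives. By Arzel\`a--Ascoli, a subsequence converges to a smooth solution of \eqref{BO} as $\lambda\to\infty$. It is unique by Lemma \ref{L2}. It can be continued as long as its $H^3$-norm stays bounded.
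\end{proof}

\section{a-priori bound}\label{bound}

Let $u_0\in Y^\sigma$ be a trigonometric polynomial of mean zero, and let $u$ be the smooth solution on $[0,T^*)$. Define the smooth real function $F$ by
\begin{equation}\label{F}
F_t+HF_{xx}=u^2,\qquad F(0)=\partial_x^{-1}u_0 .
\end{equation}
Then $F_x-u$ solves the homogeneous linear equation with zero datum, so $F_x=u$. In particular, $u$ has no modes with $\xi_n=0$. Set
\[
q=P_+u,\qquad W=e^{-iF},\qquad z=P_+(qW),\qquad U=(F,z).
\]
Note that $u=q+\bar q$, $iHu=q-\bar q$ and $W_x=-iuW$.

\subsection{Equation for the gauge transformed function}

\begin{lemma}\label{identity}
We have $z_t-iz_{xx}=-2P_+\big(W\,\partial_xP_-|q|^2\big)$.
\end{lemma}

\begin{proof}
Write $\mathcal L=\partial_t-i\partial_x^2$. By \eqref{F}, $W_t=-i(u^2-Hu_x)W$, while $W_{xx}=-(iu_x+u^2)W$. Thus
\[
\mathcal LW=(iHu_x-u_x)W=-2\bar q_xW .
\]
Applying $P_+$ to \eqref{BO} gives $\mathcal Lq=\partial_x\big(q^2+2P_+|q|^2\big)$. Hence
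\begin{align*}
\mathcal L(qW)&=W\mathcal Lq+q\mathcal LW-2iq_xW_x\\
&=W\big[\mathcal Lq-2q\bar q_x-2(q+\bar q)q_x\big]\\
&=W\big[\mathcal Lq-\partial_x(q^2+2|q|^2)\big]=-2W\,\partial_xP_-|q|^2 .
\end{align*}
Now apply $P_+$.
\end{proof}

\subsection{Inverting the gauge transform}

\begin{lemma}\label{inverse}
We have $q=e^{iP_+F}P_+\big(e^{iP_-F}z\big)$.
\end{lemma}

\begin{proof}
Multiplying $qW=z+P_-(qW)$ by $e^{iP_-F}$ gives
\[
q\,e^{-iP_+F}=e^{iP_-F}z+e^{iP_-F}P_-(qW).
\]
Expanding the exponentials shows that the left side lies in the range of $P_+$, and that the last term lies in the range of $P_-$. Apply $P_+$ and multiply by $e^{iP_+F}$.
\end{proof}

\begin{proposition}\label{semilinear}
There are tame maps $\mathcal Q,\mathcal N,\mathcal R$, independent of the solution and with $\mathcal N(0)=0$, such that
\begin{equation}\label{three}
q=\mathcal Q(U),\qquad U_t+HU_{xx}=\mathcal N(U),\qquad q_x=e^{iF}z_x+\mathcal R(U).
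\end{equation}
\end{proposition}

\begin{proof}
For an arbitrary pair $U=(F,z)$, let $\mathcal Q(U)$ be the right side in Lemma \ref{inverse}. With the abbreviations $q=\mathcal Q(U)$, $u=q+\bar q$ and $W=e^{-iF}$, define
\[
\mathcal N(U)=\big(u^2,\ 2iB_1(uW,|q|^2)\big),\qquad
\mathcal R(U)=iuq-ie^{iF}B_2(uW,q).
\]
These maps are tame by Lemma \ref{tamelemma}, and $\mathcal N(0)=0$.

Now let $U$ come from a solution. The first identity in \eqref{three} is Lemma \ref{inverse}. The second follows from \eqref{F}, Lemma \ref{identity} and \eqref{move}, since $Hz=-iz$ and $W_x=-iuW$. For the third, differentiate $q=e^{iF}\big(z+P_-(qW)\big)$ and use \eqref{move} again.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

The initial value $U(0)$ is the image of $(\partial_x^{-1}u_0,u_0)$ under the tame map
\begin{equation}\label{initial}
(f,g)\mapsto\big(f,\,P_+(e^{-if}P_+g)\big),
\end{equation}
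which vanishes at the origin. By \eqref{three} and Duhamel's formula, for all $s\ge3/4$ and $t<T^*$,
\begin{equation}\label{duhamel}
\|U(t)\|_s\le\|U(0)\|_s+\int_0^t\|\mathcal N(U(t'))\|_s\,dt' .
\end{equation}

\emph{Step 1: the time of existence.}
Since $\|u_0\|_{Y^{3/4}}<R$, it follows from \eqref{Ycompare} and \eqref{initial} that $\|U(0)\|_{3/4}\le r$, where $r=r(R)$ tends to $0$ with $R$. Let $L$ be the Lipschitz constant of $\mathcal N$ on the ball $\|U\|_{3/4}\le r+1$. Choose $T\in(0,1]$ with $re^{LT}<r+1$. As $R\to0$, the constant $L$ stays bounded, so we may take $T=1$ for all $R$ up to some $\rho_0>0$. These choices involve only the constants of Lemma \ref{product} for $s=3/4$. They therefore have the stated dependencies.

As long as $\|U\|_{3/4}\le r+1$, we have $\|\mathcal N(U)\|_{3/4}\le L\|U\|_{3/4}$. Then \eqref{duhamel} and Gronwall's inequality give $\|U(t)\|_{3/4}\le re^{Lt}$. By continuity, $\|U(t)\|_{3/4}\le r+1$ on all of $[0,T]\cap[0,T^*)$. On this interval, \eqref{tame}, \eqref{duhamel} and Gronwall's inequality now yield
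\begin{equation}\label{persist}
\|U(t)\|_s\lesssim_{s,R}1+\|U(0)\|_s\qquad\text{for every }s\ge3/4 .
\end{equation}
With $s=3$, this bounds $\|u(t)\|_{H^3}\le2\|\mathcal Q(U(t))\|_3$. By Lemma \ref{classical}, $T^*>T$.

\emph{Step 2: differences in $Y^\sigma$.}
Let $\tilde U=(\tilde F,\tilde z)$ correspond to $\tilde u_0$, and put $\delta=\|u_0-\tilde u_0\|_{Y^\sigma}$. From now on, constants may depend on $\sigma$ and $R$. By \eqref{Ycompare} and \eqref{initial},
\[
\|U(0)\|_\sigma+\|\tilde U(0)\|_\sigma\lesssim1\qquad\text{and}\qquad\|U(0)-\tilde U(0)\|_\sigma\lesssim\delta .
\]
By \eqref{persist}, $U$ and $\tilde U$ remain in a fixed ball of $\A^\sigma$, on which $\mathcal Q$, $\mathcal N$ and $\mathcal R$ are Lipschitz. Duhamel's formula for $U-\tilde U$ and Gronwall's inequality give
\begin{equation}\label{diff}
\sup_{0\le t\le T}\|U(t)-\tilde U(t)\|_\sigma\lesssim\delta .
\end{equation}
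We have $u=2\Re\mathcal Q(U)$, and $\partial_x^{-1}u$ is obtained from $F$ by deleting the modes with $\xi_n=0$. So \eqref{diff} and \eqref{Ycompare} bound the first term in \eqref{lip}.

\emph{Step 3: differences in $L^4_tL^\infty$.}
Apply Lemma \ref{strichartz} to $\tilde z_x$ and to $z_x-\tilde z_x$. Since $\|f_x\|_{H^\sigma}\le\|f\|_\sigma$, the second equation in \eqref{three} and the bounds of Step 2 give
\[
\|\tilde z_x\|_{L^4([0,T],L^\infty)}\lesssim1,\qquad\|z_x-\tilde z_x\|_{L^4([0,T],L^\infty)}\lesssim\delta .
\]
The third equation in \eqref{three} shows that
\[
|q_x-\tilde q_x|\le|z_x-\tilde z_x|+|F-\tilde F|\,|\tilde z_x|+|\mathcal R(U)-\mathcal R(\tilde U)| .
\]
By \eqref{diff} and the embedding $\A^\sigma\hookrightarrow L^\infty$, we obtain $\|q_x-\tilde q_x\|_{L^4([0,T],L^\infty)}\lesssim\delta$. As $u=2\Re q$, this bounds the third term in \eqref{lip}.

For the second term, write $\jp{\partial_x}q=-iq_x+(\jp{\partial_x}-|\partial_x|)q$. The last multiplier has a bounded symbol, so it maps $\A^\sigma$ boundedly into $L^\infty$. The bounds on $q-\tilde q$ and $q_x-\tilde q_x$ just proved therefore control $u-\tilde u$ in $L^4([0,T],V^{1,\infty})$. \qed

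\section{Finishing the proof}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho_0$ and $T$ from Theorem \ref{apriori}. Given $u_0\in B_{Y^\sigma}(0,R)$, write $u_0=a+v_0$, where $a$ is the mean of $u_0$. The truncations $v_0^k$ of $v_0$ to $|n|\le k$ lie in the same ball and converge to $v_0$ in $Y^\sigma$.

\emph{Existence.}
By Theorem \ref{apriori}, the smooth solutions $v^k$ with data $v_0^k$ exist on $[0,T]$. They form a Cauchy sequence in $C([0,T],Y^\sigma)\cap L^4([0,T],V^{1,\infty})$, and we call the limit $v$. Set
\begin{equation}\label{galilei}
u^k(t,\theta)=a+v^k(t,\theta+2at\omega),\qquad u(t,\theta)=a+v(t,\theta+2at\omega).
\end{equation}
Each $u^k$ is a smooth solution. Translations are isometries of $Y^\sigma$ and $V^{1,\infty}$ and act strongly continuously on them. Hence $u^k\to u$ in the same space, and $u(0)=u_0$. By the $\ell^1$ bound in Lemma \ref{product}, $u^k\to u$ and $Hu^k\to Hu$ uniformly on $[0,T]\times\T^2$. Thus \eqref{weak} passes to the limit, which proves (1).

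\emph{Uniqueness and Lipschitz dependence.}
Estimate \eqref{lip}, with one of the two solutions equal to zero, gives $\|u^k_x\|_{L^1([0,T],L^\infty)}\le M$, where $M=M(\sigma,R)$. Let $\tilde u$ be any smooth solution on $[0,T]$. Applying Lemma \ref{L2} to $u^k$ and $\tilde u$ and letting $k\to\infty$, we get
\[
\|u-\tilde u\|_{C([0,T],L^2)}\le e^M\|u_0-\tilde u(0)\|_{L^2}.
\]
The constant does not depend on $\tilde u$, so the inequality extends to every limit $\tilde u$ of smooth solutions in $C([0,T],L^2)$. This proves (2). Choosing for $\tilde u$ the solution constructed from another datum in the ball proves the Lipschitz bound in (3).

\emph{Continuity in $Y^\sigma$.}
Passing to the limit in \eqref{lip} shows that $u_0\mapsto v$ is Lipschitz from $B_{Y^\sigma}(0,R)$ to $C([0,T],Y^\sigma)$. The mean $a$ depends continuously on $u_0$. Translations act isometrically on $Y^\sigma$, and their strong continuity is uniform on the compact set $v([0,T])$. So the map $(a,v)\mapsto u$ in \eqref{galilei} is continuous into $C([0,T],Y^\sigma)$. This completes the proof of (3).
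\end{proof}

\end{document}
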